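# The Limit of Magnetic Noise Reduction in Magnetic Resonance Force Microscopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the shape of a cantilever can reduce the magnetic noise in magnetic resonance force microscopy (MRFM). For a beam with internal friction, quality factor $Q$, thickness contrast $R$ and added mass $M$, the longest relaxation time is proportional, within constant factors, to $Q\min(R^{18/7},M^{9/4})$. We prove that no profile does better, and we construct one that reaches this limit. For parameters at which a 140-fold increase of the relaxation time was reported, an explicit notched cantilever gives an increase above $3\times10^5$ at nearly the same spring constant.

## I. Introduction

In MRFM, a ferromagnetic particle carried by a micro-mechanical cantilever senses the spins of a sample [1]. The same particle converts thermal vibrations of the cantilever into magnetic noise. The noise near and above the Rabi frequency relaxes the spins and limits the measurement time [2–5]. In this paper we find the smallest noise that a nonuniform cantilever can produce.

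Three remedies are known:

1) One can load the tip. Mozyrsky et al. [4] showed that a point mass $M$ reduces the high-frequency noise as $M^{-2}$. The mass-loaded cantilevers of Chui et al. [6] were used to detect a single spin [7].

2) One can place the particle on a thickened section away from the tip. Berman, Gorshkov and Tsifrinovich [8] simulated several profiles. The relaxation time grew 10-fold with the particle at the tip and a mass increase below 50%, and up to 140-fold with the particle displaced. Choosing the observation point to reduce thermal noise is also familiar from mirror suspensions [9].

3) One can open a gap between the eigenfrequencies [6,8]. Beams with maximal gaps have been found numerically and are nearly periodic [10]. Periodic patterns are also used to isolate mechanical resonators [11].

These works treat particular shapes or optimize the spectrum alone. A recent thermodynamic limit [12] concerns the force sensitivity of a given body, which is a different quantity. We know of no bound on the MRFM relaxation time that holds for all shapes.

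Below we prove such a bound and show that a combination of the three remedies attains it. The resulting law exceeds the point-mass law by a factor of order $QM^{1/4}$ when the mass is the active constraint. We then treat the parameters of Ref. [8] with explicit constants. All results are analytical.

## II. The model of the cantilever and of the spin relaxation

As in Ref. [8], we take an Euler–Bernoulli beam of constant width and neglect the mass of the particle. The reference uniform cantilever has length $l_c$, thickness $t_c$, bending stiffness $EI_c$ and fundamental frequency $\omega_1$. Let $k$ be its flexural wave number at the Rabi frequency $\omega_R$. We measure lengths in units of $1/k$, so that the cantilever occupies $0\le x\le L$, with
$$L=kl_c\approx1.875\,(\omega_R/\omega_1)^{1/2}.$$
The thickness is $t_ch(x)$, where $h$ is measurable, and $\lambda=\omega^2/\omega_R^2$. The modes satisfy
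$$(h^3f_n'')''=\lambda_nhf_n,\qquad \int hf_n^2\,dx=1, \tag{1}$$
with a clamped end at $x=0$ and a free end at $x=L$. We call $\psi$ *admissible* if $\psi''$ is square integrable and $\psi(0)=\psi'(0)=0$.

Internal friction is described by the complex modulus $E(1-i/Q)$ [13]. The response $u$ to a unit force at the position $x_0$ of the particle is defined by
$$B(u,\psi)\equiv(1-i/Q)\int h^3u''\bar\psi''dx-\lambda\int hu\bar\psi\,dx=\bar\psi(x_0) \tag{2}$$
for all admissible $\psi$. Taking $\psi=u$ gives $\mathrm{Im}\,u(x_0)=D/Q$, where
$$D(\lambda)=\int h^3|u''|^2dx=\sum_n\frac{\lambda_nf_n^2(x_0)}{(\lambda_n-\lambda)^2+\lambda_n^2/Q^2}. \tag{3}$$
By the fluctuation-dissipation theorem [14], the two-sided spectral density of the particle's displacement is $S(\omega)=2k_BTD/(Q\omega EI_ck^3)$.

Let the particle oscillate with amplitude $A$, let $G$ be the field gradient, and let $\gamma$ be the gyromagnetic ratio. For a spin at the center of the resonant slice, the precession frequency $\omega_e$ in the rotating frame sweeps the band $1\le\lambda\le\kappa^2$, where $\kappa^2=1+(\gamma GA/\omega_R)^2$. We adopt the relaxation rate derived in Ref. [4], Eq. (7). It is the time average of $\tfrac12(\gamma G)^2(\omega_R/\omega_e)^2S(\omega_e)$. In our units the relaxation time $\tau$ is therefore given by
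$$\frac{\tau_*}{\tau}=\frac1Q\langle\lambda^{-3/2}D\rangle,\qquad \langle\Phi\rangle=\frac1\pi\int_1^{\kappa^2}\frac{\Phi(\lambda)\,d\lambda}{\sqrt{(\lambda-1)(\kappa^2-\lambda)}}, \tag{4}$$
where $1/\tau_*=(\gamma G)^2k_BT/(\omega_REI_ck^3)$ does not depend on the profile.

From now on $\kappa>1$ is fixed and $Q\ge2$. The letters $c$ and $C$ denote positive constants that depend only on $\kappa$.

For the uniform cantilever $f_n^2(L)=4/L$, and $\lambda_n=[(n-\frac12)\pi/L]^4$ up to corrections exponentially small in $n$. For large $L$ the band contains at least $cL$ modes, each contributing at least $c/L$ to (4). Its relaxation time thus obeys $\tau_0\le C\tau_*$. More generally, any mode inside the band with $f_n(x_0)\ne0$ gives a rate that stays positive as $Q\to\infty$.

We consider all profiles with
$$1\le h\le R,\qquad \int_0^L(h-1)\,dx\le M, \tag{5}$$
where $R,M\ge1$. The relative increase of the mass is at most $M/L$. We put
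$$P=\min(R,M^{7/8}).$$

**Theorem.**

(a) *For every profile (5), every $x_0\ge3P^{1/7}$ and every $\lambda$ in the band, $D\ge cP^{-18/7}$.*

(b) *There is a constant $K=K(\kappa)$ with the following property. If $R\ge2\kappa$, $M\ge K\ln Q$ and $L\ge K(\ln Q+P^{1/7})$, then some profile (5) and some $x_0\ge L/2$ give $D\le CP^{-18/7}$ throughout the band. This profile has $h=1$ except on a "head" of length at most $C(\ln Q+P^{1/7})$ at the free end.*

Under the conditions of (b), with $K\ge6$, Eq. (4) shows that the longest relaxation time over all profiles (5) and all $x_0\ge L/2$ satisfies
$$c\,Q\min(R^{18/7},M^{9/4})\le\frac{\tau_{\max}}{\tau_*}\le C\,Q\min(R^{18/7},M^{9/4}). \tag{6}$$
The restriction on $x_0$ only excludes a particle near the clamp, where it hardly moves. Both bounds on $D$ hold at each frequency, so (6) does not depend on the particular weight in (4).

The exponents have a simple origin. Take an end block of thickness $P$ and length $a$ on a thin neck. A force at its center of percussion rotates the block about the neck. The bending of the neck then contributes about $(Pa^2)^{-2}$ to $D$, and the bending of the block about $a^3/P^3$. The two balance at $a=P^{1/7}$, where the block has mass $P^{8/7}$.

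## III. The noise that no cantilever can avoid

Here we prove part (a). Let $m=(1-i/Q)h^3u''$ be the bending moment, and extend $m$ and $hu$ by zero beyond the tip. Equations (2) and (3) give
$$m''=\lambda hu+\delta(x-x_0)\quad(x>0),\qquad \int_0^L|m|^2h^{-3}dx\le2D. \tag{7}$$
In particular, $m$ is continuous. Let $v$ be the real or the imaginary part of $u$, and let $\mu$ be the same part of $m$. We write $|F|$ for the measure of a set $F$.

**1) Displacement forces bending.** Let $I\subset(0,L)$ be an open interval that does not contain $x_0$, and suppose that $|v|\ge U>0$ on $I$. If $s\le h<2s$ on a set $F\subset I$, then
$$U^2|F|^5\le CsD. \tag{8}$$

To see this, assume $v>0$. Then $\mu''\ge hU$ on $I$, so $\mu'$ is increasing and has one sign on a subinterval containing half of $F$. After a reflection if necessary, $\mu'\ge0$ there. Divide this half of $F$ into consecutive parts $F_1,\dots,F_4$, each of measure $e=|F|/8$.

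To the right of $F_1$ we have $\mu'\ge sUe$. Any point of $F_4$ is at least a distance $e$ from any point of $F_2$, so the values of $\mu$ at the two points differ by at least $sUe^2$. Hence $|\mu|\ge sUe^2/2$ on all of $F_2$ or on all of $F_4$. By (7),
$$2D\ge e\,(sUe^2/2)^2(2s)^{-3},$$
which is (8).

**2) The slope is small everywhere.** We claim that
$$|u'|\le C\sqrt D\quad\text{on }[0,L]. \tag{9}$$
Suppose that $\theta=|v'(y)|>2\sqrt D$. The Cauchy–Schwarz inequality gives
$$|v'(y)-v'(x)|^2\le D\int_x^yh^{-3}dx'.$$
Since $v'(0)=0$, there is an interval $I$ ending at $y$ with $\int_Ih^{-3}dx=1$. On this interval $|v'|\ge\theta/2$.

For $j\ge0$, let $F_j$ be the part of $I$ where $2^j\le h<2^{j+1}$. Then $\sum_j8^{-j}|F_j|\ge1=\sum_j2^{-j-1}$, so $|F_j|\ge4^j/2$ for some $j$.

The function $v$ is monotone on $I$, so the set where $|v|<\theta|F_j|/16$ is an interval of length at most $|F_j|/4$. Removing it and the point $x_0$ leaves at most three intervals. One of them contains at least a quarter of $F_j$. Applying (8) there gives $\theta^2|F_j|^7\le C2^jD$. Since $|F_j|^7\ge2^{14j-7}$, this proves (9).

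**3) The displacement near the particle is small.** Put $a=P^{1/7}$. We use two consequences of (5):

- $h\le3P$ on at least half of any interval of length $a$;
- $\int_Jh\,dx\le6Pa$ for any interval $J$ of length at most $5a$.

Both are obvious if $P=R$. Otherwise $M=Pa$, and both follow from the mass constraint.

Now take $I=(x_0-a,x_0)$, with the sets $F_j$ defined as before. The sets with $2^j\le3P$ have total measure at least $a/2$, while $\sum_{2^j\le3P}(2^j/P)^{1/5}\le C$. Hence $|F_j|\ge ca(2^j/P)^{1/5}$ for some $j$. Applying (8) with $U=\inf_I|v|$ gives
$$U^2\le CPa^{-5}D=Ca^2D.$$
Together with (9), this yields
$$|u|\le Ca\sqrt D\quad\text{on }[x_0-3a,\,x_0+2a]\cap[0,L]. \tag{10}$$

**4) The unit force must be balanced.** Choose points
$$y_1\in(x_0-3a,x_0-2a),\qquad y_2\in(x_0-a,x_0),\qquad y_3\in(x_0+a,x_0+2a)$$
at which $|m|^2\le4(3P)^3D/a$. They exist by (7) and the first property in step 3. If the last interval extends past the tip, take $y_3>L$, where $m=0$.

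Let $\psi$ be the piecewise linear function that equals 1 at $y_2$ and vanishes outside $(y_1,y_3)$. Then $\psi(x_0)\ge1/2$. Multiplying (7) by $\psi$ and integrating gives
$$\psi(x_0)=\frac{m(y_3)-m(y_2)}{y_3-y_2}-\frac{m(y_2)-m(y_1)}{y_2-y_1}-\lambda\int hu\psi\,dx .$$
Both denominators are at least $a$. Using (10) and the second property in step 3, we obtain
$$\tfrac12\le C\sqrt D\,\big(P^{3/2}a^{-3/2}+Pa^2\big)=2C\sqrt D\,P^{9/7}.$$
This proves part (a).

## IV. A cantilever that reaches the limit

To prove part (b), we first study the head alone, clamped at its left end. We then attach it to the uniform shaft.

### A. The noise inside a gap

Suppose that a cantilever has no eigenvalue in $(\lambda_-,\lambda_+)$. Take an admissible function $g\ge0$ with $\int hg\,dx=1$, and place the particle at $x_0=\int xhg\,dx$. Define
$$m_g(x)=\int(x-y)_+h(y)g(y)\,dy-(x-x_0)_+ ,$$
where $z_+=\max(z,0)$. This function is nonnegative by Jensen's inequality. It vanishes outside the smallest interval containing the support of $g$, and $m_g''=hg-\delta(x-x_0)$. Therefore
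$$\psi(x_0)=\int hg\psi\,dx-\int m_g\psi''dx \tag{11}$$
whenever $\psi''$ is square integrable. Put
$$\alpha^2=\int h^3g''^2dx,\qquad\beta^2=\int m_g^2h^{-3}dx .$$

The functions $e_n=h^{3/2}f_n''/\sqrt{\lambda_n}$ are orthonormal. Equations (1) and (11) give $\sqrt{\lambda_n}f_n(x_0)=\alpha_n-\lambda_n\beta_n$, where $\alpha_n$ and $\beta_n$ are the coefficients of $h^{3/2}g''$ and $h^{-3/2}m_g$ along $e_n$. From (3) and Bessel's inequality we obtain, for $\lambda_-<\lambda<\lambda_+$,
$$\sqrt D\le\alpha\max\Big(\frac1{\lambda-\lambda_-},\frac1{\lambda_+-\lambda}\Big)+\beta\max\Big(\frac{\lambda_-}{\lambda-\lambda_-},\frac{\lambda_+}{\lambda_+-\lambda}\Big). \tag{12}$$

We always choose $g$ in the same way. It has constant curvature on the thin section of length $b$ that precedes the last block, and it vanishes to the left of that section. To the right, $g=qy$, where $y$ is measured from the center of the section and $q$ is fixed by normalization. The particle then lies in the last cell. For a long, heavy block it sits about two thirds of the way along, at the center of percussion.

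### B. A notched head

Take $N\ge2$ cells of length $p$. Each has a central block of thickness $H$ and length $d=p-b$, and two end pieces of thickness $H/r$ and length $b/2$. We choose $b=p/(2r)$. We show that
$$\lambda_N\le\lambda_-=\frac{96H^2}{r^2p^4}\Big(1-\frac1{2r}\Big)^{-3},\qquad\lambda_{N+1}\ge\lambda_+=\frac{480H^2}{7p^4}. \tag{13}$$

For the first inequality, consider admissible functions with constant curvature on each notch, including the half notch at the clamp, and zero curvature elsewhere. They form an $N$-dimensional space, parametrized by the slopes $q_j$ of the blocks. For these functions
$$\int h^3\psi''^2dx=\frac{H^3}{r^3b}\Big[2q_1^2+\sum_{j=2}^N(q_j-q_{j-1})^2\Big]\le\frac{4H^3}{r^3b}\sum_jq_j^2,$$
$$\int h\psi^2dx\ge\frac{Hd^3}{12}\sum_jq_j^2 .$$
The min-max principle gives the bound on $\lambda_N$.

For the second inequality, impose the $N$ constraints $\psi(jp)=0$, $j=1,\dots,N$. On each cell, $\psi$ is then recovered from $\psi''$ by the Dirichlet Green's function. The square of this kernel integrates over $x$ to $y^2(p-y)^2/(3p)$. The Cauchy–Schwarz inequality gives, on each cell,
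$$\frac{\int h\psi^2dx}{\int h^3\psi''^2dx}\le H\int_0^p\frac{y^2(p-y)^2}{3p\,h^3}\,dy\le\frac1{H^2}\Big(\frac{p^4}{90}+\frac{r^3pb^3}{36}\Big)=\frac{7p^4}{480H^2}.$$
The max-min principle gives the bound on $\lambda_{N+1}$.

Now take $H=r=2\kappa$, so that $1\le h\le2\kappa$. Then
$$\lambda_+/\lambda_-\ge\tfrac{20}7\left(\tfrac34\right)^3\kappa^2>1.2\,\kappa^2 .$$
We can therefore fix $p$ so that $\lambda_-<1$ and $\lambda_+>\kappa^2$. The numbers $\alpha$ and $\beta$ do not depend on $N$, so (12) gives $D\le C$.

### C. A head with a percussion block

Take $N$ cells, each consisting of a neck followed by a block. Every neck has $h=1$ and length $b=\kappa^{-1/2}$. The first $N-1$ blocks have length $b$ and a thickness $H_0$ fixed below. The last block has thickness $P_1\ge H_0$ and length $a=P_1^{1/7}$.

Admissible functions that are linear on the blocks and cubic on the necks form a space of dimension $2N$. The cubic on a neck is determined by the adjacent linear pieces. By scaling, there is an absolute constant $C_0\ge1$ such that $\int\psi''^2dx$ over a neck is at most $C_0b^{-4}\int\psi^2dx$ over the adjacent intervals of length $b$ in the blocks. Each block touches at most two necks. Hence $\lambda_{2N}\le2C_0\kappa^2/H_0$, and the choice $H_0=4C_0\kappa^2$ gives $\lambda_{2N}\le1/2$.

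Next impose the $2N$ constraints $\psi=\psi'=0$ at the left ends of the blocks. Every neck and every block is then clamped at one end. On such a piece, of length $\ell$, we have $\int\psi^2dx\le(\ell^4/12)\int\psi''^2dx$. Thus
$$\lambda_{2N+1}\ge12\min\big(b^{-4},\,H_0^2b^{-4},\,P_1^2a^{-4}\big)=12\kappa^2 .$$
So the band lies inside a gap, with margins independent of $N$ and $P_1$.

The normalization of $g$ gives $q\le2/(P_1a^2)=2P_1^{-9/7}$. On the last block $m_g\le a+b\le2a$, and on the last neck $m_g\le qb^3/2\le q$. Therefore
$$\alpha^2=q^2/b,\qquad\beta^2\le4a^3/P_1^3+q^2 .$$
Equation (12) now gives $D\le CP_1^{-18/7}$.

### D. Attaching the shaft

Put $P_1=\min(R,(M/2)^{7/8})$, so that $P_1\ge P/2$. If $P_1\ge H_0$, use the head of Sec. IV C. Otherwise $P<2H_0$, and we use the head of Sec. IV B. In both cases the response $w$ of the clamped head satisfies
$$D_h\equiv\int h^3|w''|^2dx\le CP^{-18/7}.$$

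The shaft will have resonances in the band. We show that of order $\ln Q$ cells screen them. The argument is a form of the standard exponential decay in a spectral gap [15].

Let $\|\psi\|^2=\int(h^3|\psi''|^2+h|\psi|^2)dx$. Expansion in the modes gives
$$\|\psi\|\le\Lambda\sup_{\chi}\frac{|B(\psi,\chi)|}{\|\chi\|},\qquad\Lambda=\sup_n\frac{1+\lambda_n}{|(1-i/Q)\lambda_n-\lambda|}. \tag{14}$$
For the clamped head, $\Lambda\le C$ because of the gap. For any cantilever, $\Lambda\le3Q$, as one sees by treating $\lambda_n\le1/2$ and $\lambda_n>1/2$ separately.

For $j\le N-1$, let $\Sigma_j$ be the contribution of the first $j$ cells to $\|w\|^2$, with $\Sigma_0=0$. Let $\zeta_j$ be translates of one smooth function that falls from 1 to 0 inside cell $j$. The difference $B(\zeta_jw,\chi)-B(w,\zeta_j\chi)$ equals
$$(1-i/Q)\int h^3\big[(2\zeta_j'w'+\zeta_j''w)\bar\chi''-w''(2\zeta_j'\bar\chi'+\zeta_j''\bar\chi)\big]dx .$$
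The integrand is supported in cell $j$, whose length and thickness depend only on $\kappa$. On that cell the $L^2$ norm of a first derivative is controlled by those of the function and its second derivative. Hence
$$|B(\zeta_jw,\chi)-B(w,\zeta_j\chi)|\le C(\Sigma_j-\Sigma_{j-1})^{1/2}\|\chi\|. \tag{15}$$

Since $\zeta_j(x_0)=0$, we have $B(w,\zeta_j\chi)=0$. Applying (14) to $\zeta_jw$ on the clamped head gives $\Sigma_{j-1}\le C(\Sigma_j-\Sigma_{j-1})$. That is, $\Sigma_{j-1}\le\vartheta\Sigma_j$ with a constant $\vartheta=\vartheta(\kappa)<1$.

Because $w$ is clamped at the left end, $\Sigma_{N-1}\le CN^4D_h$. Therefore $\Sigma_1\le CN^4\vartheta^ND_h$. We choose $N=\lceil C\ln Q\rceil$ with $C$ so large that $\Sigma_1\le D_h/Q^2$.

Now attach the shaft, and extend $\tilde w=(1-\zeta_1)w$ to it by zero. If $\chi$ is admissible for the whole cantilever, then $(1-\zeta_1)\chi$ is admissible for the clamped head. By (15),
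$$|B(\tilde w,\chi)-\bar\chi(x_0)|\le C\sqrt{\Sigma_1}\,\|\chi\| .$$
Applying (14) to the whole cantilever gives $\|u-\tilde w\|\le CQ\sqrt{\Sigma_1}\le C\sqrt{D_h}$. Also $\int h^3|\tilde w''|^2dx\le D_h+C\Sigma_1$. It follows that $D\le CD_h\le CP^{-18/7}$.

The percussion block, when used, has mass $P_1^{8/7}\le M/2$. The other cells add at most $CN$, which is below $M/2$ for large $K$. For large $K$ the head also fits into the last half of the cantilever. This completes the proof of the theorem.

The static compliance at the particle is $\int_0^{x_0}(x_0-x)^2h^{-3}dx$. It differs from the uniform value $L^3/3$ by a relative amount of the order of the head length divided by $L$. For a long cantilever the optimal noise reduction therefore leaves the spring constant almost unchanged.

## V. An explicit example

The constants in the theorem are not optimized, so we treat the parameters of Ref. [8] directly. These are $\omega_1/2\pi=21$ kHz, $\omega_R/2\pi=8.2$ MHz, $Q=2\times10^4$ and $A=15$ nm, with $G=1.4\times10^5$ T/m [3]. They give $L=37$ and $\kappa\approx7.2$. The following bounds hold for all $2\le\kappa\le7.5$.

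**The uniform cantilever.** In (3) keep only the modes $n=13,\dots,17$, and in (4) integrate each over $|\lambda-\lambda_n|\le0.005\lambda_n$. Each mode contributes $(8/L)\arctan100>0.99\,(4\pi/L)$ to $\int D\,d\lambda/Q$.

The upper ends of these five windows lie below $1.28$, $1.74$, $2.31$, $3.02$ and $3.88$. At these points the decreasing function $\lambda^{-3/2}(\lambda-1)^{-1/2}$ has values whose sum exceeds $2.27$. Hence
$$\frac{\tau_*}{\tau_0}\ge\frac{0.99\cdot4\cdot2.27}{37\sqrt{\kappa^2-1}}>\frac{0.242}{\sqrt{\kappa^2-1}}. \tag{16}$$

**The notched cantilever.** Use the profile of Sec. IV B over the whole length, with $N=30$, $H=1.5$ and $r=15$. The notches are now thinner than the reference cantilever. We have $p=37/30$, $b=p/30$ and $d=29p/30$. By (13), there is no eigenvalue between $0.46$ and $66.6$.

The normalization of $g$ gives $q\le2/(Hpd)<0.907$. Therefore $\alpha=(0.1^3q^2/b)^{1/2}<0.142$.

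To bound $\beta$, let $\sigma^2$ be the variance of the probability density $hg$. It is at most the second moment about $y=2p/3$. We have $hg\le Hqy$ for $b/2\le y\le p$, and $hg\le0.1\,qb/2$ on the notch $|y|\le b/2$. Thus
$$\sigma^2\le Hqp^4/36+0.05\,qb^2p^2<0.088 .$$
Equation (11) with $\psi=(x-x_0)^2$ gives $\int m_g\,dx=\sigma^2/2$. Moreover,
$$\max m_g=m_g(x_0)=\tfrac12\int|x-x_0|hg\,dx\le\sigma/2 .$$
The block therefore contributes at most $\sigma^3/(4H^3)<0.00194$ to $\beta^2$.

The two thin pieces lie at the ends of the support of $g$, and $hg<0.12$ on them. There $m_g\le0.12\,b^2/2<1.1\times10^{-4}$, so they contribute less than $10^{-6}$. Altogether, $\beta<0.045$.

The right side of (12) is convex in $\lambda$. It is below $0.309$ at $\lambda=1$ and below $0.304$ at $\lambda=7.5^2$. Consequently $D<0.1$ throughout the band.

Finally, $\langle\lambda^{-1}\rangle=1/\kappa$ and $\langle\lambda^{-2}\rangle=(1+\kappa^2)/(2\kappa^3)$. The Cauchy–Schwarz inequality then gives $\langle\lambda^{-3/2}\rangle\le[2(\kappa^2-1)]^{-1/2}$. Combining this with (4) and (16), we find
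$$\tau/\tau_0>3.4\,Q=6.8\times10^4. \tag{17}$$

A second design follows by scaling. Use 17 cells, multiplying all lengths within a cell by $30/17$ and all thicknesses by $(30/17)^2$. The numbers $\lambda_\pm$ do not change, while $\alpha^2$ and $\beta^2$ are divided by $(30/17)^3>5.49$.

The table compares both designs with the uniform cantilever. The particle is about $0.34p$ from the tip, and the spring constant follows from the static compliance at that point.

| Cells | Block thickness | Notch thickness | Relative mass | Relative spring constant | $\tau/\tau_0$ exceeds |
|---|---|---|---|---|---|
| 30 | $1.5\,t_c$ | $0.10\,t_c$ | 1.45 | $\approx0.03$ | $6.8\times10^4$ |
| 17 | $4.67\,t_c$ | $0.31\,t_c$ | 4.53 | $\approx0.95$ | $3.7\times10^5$ |

The largest ratio reported in Ref. [8] is 140. That value came from simulated spin dynamics, for thickened profiles with contrast up to 7. Ours are lower bounds within the rate formula (4), for notched profiles with contrast 15.

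All our results refer to flexural noise in the Euler–Bernoulli model with a single loss angle. The notches in this example are slender only when $l_c/t_c$ is of order $10^3$ or more. For the ratio 33 quoted in Ref. [8], the table is a statement about the common beam model only. Shear, torsion, thickness-dependent surface loss [16] and other relaxation mechanisms are not included.

## Conclusion

We determined the limit of magnetic noise reduction by a nonuniform MRFM cantilever. The results are:

1) No thickness profile, with the particle anywhere away from the clamp, gives a relaxation time above $C\tau_*Q\min(R^{18/7},M^{9/4})$.

2) Under the conditions of the theorem, this limit is reached within a constant factor. The optimal law is attained by a uniform shaft, of order $\ln Q$ isolating cells, and an end block carrying the particle at its center of percussion.

3) For the parameters of Ref. [8], a notched cantilever increases the relaxation time more than $6.8\times10^4$ times with a mass increase below 50%. A heavier version increases it more than $3.7\times10^5$ times at nearly the original spring constant.
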